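\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\case}[1]{\medskip\noindent\texttt{Case #1:}}
\numberwithin{equation}{section}

\begin{document}

\title{Leading maxima and the enumeration of $31524$-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clisby, Conway, Guttmann and Inoue~\cite{CCGI} counted the permutations avoiding $31524$ up to length $25$, using a general-purpose algorithm of exponential cost. We find a system of functional equations that determines the generating function of this class, and we deduce that the class can be counted in polynomial time. As a byproduct, we also count it by the number of leading maxima.
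\end{abstract}

\section{Introduction}

A permutation $\pi$ \emph{avoids} a \emph{pattern} $\sigma$ if no subsequence of $\pi$ has the same relative order as $\sigma$. We write $\Av_n(\sigma)$ for the set of such permutations of length $n$, and $\Av(\sigma)$ for the union of these sets. Patterns $\sigma$ and $\sigma'$ are \emph{Wilf-equivalent} if $|\Av_n(\sigma)|=|\Av_n(\sigma')|$ for all $n$. The \emph{leading maxima} of $\pi$ are the entries of its longest increasing prefix.

In the spirit of Wilf~\cite{Wilf}, one regards $\Av(\sigma)$ as enumerated once $|\Av_n(\sigma)|$ can be computed in time polynomial in $n$. Whether this is possible for every pattern is open, even for $1324$ (see~\cite{GIP}). Gessel~\cite{Gessel} settled the monotone patterns and B\'ona~\cite{Bona} settled $1342$. Recently \'Ulfarsson~\cite{Ulf} treated all direct sums of an increasing pattern with $231$, a family that includes $12453$.

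The patterns of length five form $16$ Wilf classes, and the results just quoted account for two of them. One of the others is $\{31524,\,24153,\,42513,\,35142\}$, which consists of the increasing oscillations of length five and their reverses. The following values are taken from~\cite{CCGI}.
\[
\begin{array}{r|cccccc}
\hline
n= & 5&6&7&8&9&10\\
\hline
|\Av_n(12345)|&119&694&4582&33324&261808&2190688\\
|\Av_n(12453)|&119&694&4581&33286&260927&2174398\\
|\Av_n(31524)|&119&694&4579&33216&259401&2147525
\end{array}
\]
To our knowledge, no formula or polynomial-time algorithm for the last row has appeared. We prove the following.

\begin{theorem}\label{thm:main}
The number $|\Av_n(31524)|$ can be computed with $O(n^{14})$ arithmetic operations on integers of $O(n\log n)$ bits. The same holds for the number of permutations in $\Av_n(31524)$ with at least $h$ leading maxima, for any $h\le n$.
\end{theorem}

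The proof gives explicit functional equations. We do not solve them in closed form, we do not determine the growth rate, and we have not tried to optimize the exponent.

The closest earlier work is~\cite{Ulf}. There, as here, a permutation is read from left to right and an exponentially large set of states has to be compressed. We refine the count by leading maxima and follow them with a catalytic variable, a technique used by Bloom and Burstein~\cite{BB} for subclasses of $\Av(2143,3142)$. Our open gaps are the slots of the insertion encoding of Albert, Linton and Ru\v{s}kuc~\cite{ALR}. What is particular to $31524$ is the following. Draw a horizontal line through the plot of a permutation. When a sum component above the line is interrupted by a point below it, the open gaps below the line must afterwards be filled from the top down, and only their number is remembered.

The paper is arranged as follows. Sections~\ref{sec:one} and~\ref{sec:plus} describe the effect of adding one horizontal strip on top of a partially built permutation. Section~\ref{sec:first} decomposes according to the first point, and Section~\ref{sec:chain} treats the gaps that are filled from the top down. Each decomposition yields a functional equation. In Section~\ref{sec:enum} we show that these equations determine all the series involved, and we prove Theorem~\ref{thm:main}. The rest of this section contains the definitions and lemmas that we need.

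\medskip

We work with finite sets of points in the plane, no two on a horizontal or vertical line, up to order isomorphism. The horizontal coordinate is called \emph{time}, and ``before'' and ``after'' refer to it. Inequalities between points and horizontal lines compare heights.

A \emph{frame} $F$ consists of horizontal lines $\ell_0<\dots<\ell_r$ and integers $g_0,\dots,g_r$ with $\min(i,g_r)\le g_i\le i$. \emph{Cell} $0$ is the region below $\ell_0$, and cell $i\geq1$ is the strip between $\ell_{i-1}$ and $\ell_i$. The line $\ell_i$ \emph{covers} the cells $g_i+1,\dots,i$. We call $g=g_r$ the \emph{level} of $F$. Thus no line covers any of the cells $0,\dots,g$, and the top line covers all the others. Points above the top line are \emph{upper} and the rest are \emph{lower}. Points never lie on lines, and \emph{the points in cell $0$ are always required to decrease}.

A \emph{violation} is a sequence of points
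\[
(c,a,e,b,d),\qquad a<b<c<d<e,
\]
occurring in this order in time, where we allow two relaxations. First, $c$ may be a line. Second, if $c$ is a line that covers the cell of $b$, then $a$ may be omitted. A set with no violation is \emph{legal}. One should think of a line as an entry that has already been read, and of a covered cell as lying above an entry that was read after the line.

Let $F^+$ be obtained from $F$ by adding a new top line, without changing the level. Let $F_{h,0}$ be the frame with $r=h$ in which no line covers anything, and put $F_{h,k+1}=F_{h,k}^+$. We will often use the following remark without comment. If the points above the top line increase, then the top line takes part in no violation. In particular, for a set that increases above the top line of $F^+$, legality in $F^+$ and in $F$ are the same.

Fix a set $X$ in a frame $F$, and a time $\tau$. The \emph{threshold} $\theta$ at $\tau$ is the lowest of $\ell_g$ and the points before $\tau$. The \emph{level at $\tau$} is the index of the cell immediately beneath $\theta$. A lower point is \emph{pending} at $\tau$ if it comes after $\tau$ and lies above $\theta$. The lines and the points before $\tau$ divide the region between $\theta$ and the top line into \emph{gaps}. A gap is \emph{open} if it contains a pending point. The open gaps are \emph{filled downward} if every pending point comes after all pending points in higher gaps.

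\begin{lemma}\label{lem:basic}
Let $X$ be legal and let $\theta$ be the threshold at $\tau$.
\begin{enumerate}
\item[(a)] Let $e>d$ be upper points, with $e$ after $\tau$ and $d$ after $e$. Then no point pending at $\tau$ occurs between $e$ and $d$.
\item[(b)] Let $a,e,b,p$ occur in this order after $\tau$, where $a,b<\theta$, the point $e$ is upper, and $p$ is pending at $\tau$. Then $a>b$.
\item[(c)] Let $a,e$ occur in this order after $\tau$ and before all points pending at $\tau$, where $a<\theta$ and $e$ is upper. Then the open gaps are filled downward. If $F=F_{h,k}$ and $\tau$ precedes all of $X$, the point $a$ is not needed.
\end{enumerate}
\end{lemma}

\begin{proof}
A pending point $b$ either is covered by the top line or lies above a point $a$ that precedes $\tau$. So a counterexample to (a) is a violation in which $c$ is the top line. In (b), if $a<b$ then $(\theta,a,e,b,p)$ is a violation. In (c), suppose that a pending point $b$ precedes a point $d$ in a higher gap. Let $c$ be a line or a point before $\tau$ that separates their gaps. Then $(c,a,e,b,d)$ is a violation. In the last situation of (c), $c$ is a line covering the cell of $b$.
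\end{proof}

A \emph{block} is a set of points that are consecutive both in time and in height and are not separated by any line.

\begin{lemma}\label{lem:inflate}
Replace a point of $X$ by a nonempty block. The new set is legal if and only if $X$ is legal and the block avoids $31524$.
\end{lemma}

\begin{proof}
The pattern $31524$ has no interval of length $2$, $3$ or $4$. Hence a violation in which $a$ is present meets a block in at most one point or lies inside it. If $a$ is omitted, then $b$ occurs between $e$ and $d$ and is separated from both by a line. So a block contains at most one of these three points.
\end{proof}

The next lemma allows us to forget the past. Suppose that at time $\tau$ the level is $h$ and there are $k$ open gaps. We regard the set $X^+$ of points after $\tau$ as a set in $F_{h,k}$. Its cells $0,\dots,h$ are those of $F$, cut off at $\theta$. Its cells $h+1,\dots,h+k$ are the open gaps, and upper points remain upper. We let $X^-$ consist of the points before $\tau$, followed by a decreasing sequence with one point in each open gap.

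\begin{lemma}\label{lem:cut}
Suppose that the upper points before $\tau$ lie below the upper points after $\tau$, and that the open gaps are filled downward. Then $X$ is legal in $F$ if and only if $X^-$ is legal in $F$ and $X^+$ is legal in $F_{h,k}$.
\end{lemma}

\begin{proof}
Let $X$ be legal. Then $X^-$ is isomorphic to a subset of $X$, so it is legal. Each line of $F_{h,k}$ may be placed at a line of $F$ or at a point before $\tau$. Hence a violation in $X^+$ with $a$ present is a violation in $X$. If $a$ is omitted, then $b$ is pending. Since the gaps are filled downward, $d$ is upper, and so is $e$. This contradicts Lemma~\ref{lem:basic}(a).

Conversely, let $(c,a,e,b,d)$ be a violation in $X$. Suppose first that $b$ is before $\tau$. If $d$ is after $\tau$, then it is lower, because $d<e$, and so it is pending, because $d>b$. Replacing $d$ by the point of $X^-$ in its gap if necessary, we get a violation in $X^-$.

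Now suppose that $b$ is after $\tau$. If $c$ is a point after $\tau$, the violation lies in $X^+$. Otherwise $b$ is lower, and some line of $F_{h,k}$ separates $b$ from $d$. If $b<\theta$, then $b$ is not covered, so $a$ is present, and $a$ is after $\tau$ because $a<\theta$. Replacing $c$ by the separating line gives a violation in $X^+$. If $b$ is pending, then $d$ is upper. Then $e>d$ is upper and after $\tau$, so $e,b,d$ form a violation with the top line of $F_{h,k}$.
\end{proof}

Our last lemma separates the upper points from the lower points that interrupt them. Let $V$ be a nonempty initial segment of the upper points, both in time and in height. The lower points that precede the last point of $V$ split into maximal sets that are consecutive in time. We call these sets the \emph{groups} of $V$.

\begin{lemma}\label{lem:contract}
Suppose that the groups of $V$ lie in the cells $0,\dots,g$, and that each group lies entirely above the next. Let $\widehat V$ consist of $V$ and one point from each group. Let $X'$ be obtained from $X$ by deleting all of $V$ except its last point. Then $X$ is legal if and only if $\widehat V$ avoids $31524$ and $X'$ is legal.
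\end{lemma}

\begin{proof}
Both sets are subsets of $X$, so one direction is clear. Let $(c,a,e,b,d)$ be a violation in $X$.

If $b$ is in a group, then $a$ is present and belongs to the same group, and hence so does $e$. The violation then has no upper point and lies in $X'$.

If $b\in V$, then $c,e,d\in V$, and $a$ is in $V$ or in a group. This gives an occurrence of $31524$ in $\widehat V$.

Finally, let $b$ come after $V$. Then $a\notin V$, since otherwise $c\in V$ and $b<c$ would force $b\in V$. If $c\in V$, then $b$ is lower while $d,e$ are upper points outside $V$, and we replace $c$ by the top line. If $c\notin V$ and $e\in V$, then $d$ is lower, and we replace $e$ by the last point of $V$. In every case we obtain a violation in $X'$.
\end{proof}

We can now define the objects to be counted. A \emph{filling} of $F$ is a legal set in which a final sequence of lower points, possibly empty, is designated as \emph{tokens}. The other lower points are \emph{entries}, and the upper points are \emph{guests}. We require that
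\begin{enumerate}
\item[(i)] the guests increase;
\item[(ii)] some point is pending at the time of each guest;
\item[(iii)] the tokens decrease, and at the time just after the last entry or guest they are pending and lie in distinct gaps.
\end{enumerate}
The \emph{level} of the filling is the level at the time named in (iii). If the filling has no entries or guests, this is the level of $F$. Informally, guests stand for components that will be placed above the frame, and tokens stand for gaps that will be filled later.

A filling of level $h$ has weight $y^h$, multiplied by $v$ for each entry in cell $0$, by $x$ for every other entry, by $u$ for each guest and by $z$ for each token. The \emph{degree} of a monomial is its total degree in $x,v,u,z$. A filling of $F_{h,k}$ is \emph{full} if none of the cells $h+1,\dots,h+k$ is empty. Let
\[
S_h=\text{the weight of all fillings of }F_{h,0},\qquad
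G_h=\text{the weight of the full fillings of }F_{h,1}.
\]
In $F_{h+1,0}$ the lines $\ell_1,\dots,\ell_h$ act exactly as an increasing prefix of length $h$. Therefore
\begin{equation}\label{eq:target}
S_{h+1}\big|_{v=u=z=0,\ y=1}=\sum_{n\ge h}\#\{\pi\in\Av_n(31524):\pi_1<\dots<\pi_h\}\,x^{n-h}.
\end{equation}

\section{The frame $F_{0,1}$}\label{sec:one}

In a filling of $F_{0,1}$ the lines take part in no violation. Let $Q_j(u,z)$ be the weight, with $v$ set to $1$, of the full fillings of $F_{0,1}$ that have exactly $j$ points in cell $0$, none of them last and no two consecutive in time. Let $K_j(u,z)$ count those among them whose first point is not in cell $0$ and whose points outside cell $0$ form a sum indecomposable permutation. We suppress the variable $x$ in this notation. Put
\[
Q=\sum_{j\ge0}Q_j(u,z)w^j,\qquad K=\sum_{j\ge0}K_j(u,z)w^j,\qquad I=K_0(0,0).
\]
Thus $I$ counts the sum indecomposable members of $\Av(31524)$.

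\begin{lemma}\label{lem:QK}
With $w=v/(1-v)$ we have
\begin{equation}\label{eq:QK}
Q=G_0-v\,G_0\big|_{z=0},\qquad K=\frac{(1-v)\,Q}{1+Q\big|_{u=z=0}}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inflate}, each point in cell $0$ may be replaced by a decreasing block. If there are no tokens, a decreasing sequence in cell $0$ may also be appended at the end. Hence $G_0=Q+wQ|_{z=0}$, which gives the first equation.

For the second, split the points outside cell $0$ of a filling counted by $Q$ into sum components. By (ii), the last point is in cell $1$, so all guests and tokens belong to the last component. In an occurrence of $31524$ only $a$ can lie in cell $0$. The other four points form $2413$, so they lie in one component, and $a$ occurs between two of them. The components, with the points of cell $0$ that occur inside them, may therefore be chosen independently. Each may be preceded by one point of cell $0$. This shows that
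\[
Q=\frac{(1+w)K}{1-(1+w)K|_{u=z=0}},
\]
and we solve for $K$.
\end{proof}

\section{The frame $F^+$}\label{sec:plus}

Consider a filling of $F^+$. In this section the words upper, lower and pending refer to $F$. So the upper points are the guests together with the points in the top cell of $F^+$. We call their sum components simply \emph{components}. A component is \emph{broken} if it contains a token or if a lower point occurs between two of its points.

Let $D_{h,k}$ be the weight of the full fillings of $F_{h,k}^+=F_{h,k+1}$ whose first point is upper and, when $k\ge1$, whose first component is broken. Define an operator $\Omega$, linear over series in $x$ and $v$, by
\begin{equation}\label{eq:Omega}
\Omega(u^my^hz^k)=K_0(u,0)\,\frac{u^m-I^m}{u-I}\,y^hz^k+I^mD_{h,k}.
\end{equation}

\begin{prop}\label{prop:plus}
If the fillings of $F$ have weight $R$, then the fillings of $F^+$ with nonempty top cell have weight $\Omega R$. Consequently all fillings of $F^+$ have weight $(1+\Omega)R$.
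\end{prop}

\begin{proof}
Fix a filling $X$ of $F^+$ with nonempty top cell. Call a component \emph{plain} if it is not broken and some lower point is pending when it begins. Let $V_1,\dots,V_m$ be the longest initial sequence of plain components. These are blocks in $F$, so Lemma~\ref{lem:inflate} applies to them. We associate with $X$ a filling $\rho$ of $F$ with $m$ guests, which we call its \emph{base}.

\case{1} There is no further component.

\smallskip
Contract each $V_i$ to a guest to obtain $\rho$. Let $V_i$ be the last component that meets the top cell. The earlier components contain no guests, and the later ones are single guests. So if $\rho$ has level $h$ and $k$ tokens, then in passing from $\rho$ to $X$ the factor $u^my^hz^k$ is replaced by
\[
\sum_{i=1}^m I^{i-1}K_0(u,0)\,u^{m-i}\,y^hz^k .
\]

\case{2} There is a further component $V_{m+1}$.

\smallskip
By (ii), a component that is a single guest is plain. Hence $V_{m+1}$ meets the top cell, and $V_1,\dots,V_m$ contain no guests. Let $\tau$ be the time just before $V_{m+1}$. Suppose that at $\tau$ the level is $h$ and there are $k$ open gaps.

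We claim that these gaps are filled downward. We may assume $k\ge1$, so that $V_{m+1}$ is broken. Every time between its first and last points is straddled by an inversion of $V_{m+1}$. By Lemma~\ref{lem:basic}(a), all pending points therefore come after $V_{m+1}$. If a lower point occurs inside $V_{m+1}$, the claim follows from Lemma~\ref{lem:basic}(c). Otherwise $V_{m+1}$ contains a token. Then all pending points are tokens, and they decrease.

Now apply Lemma~\ref{lem:cut}. Let $\rho$ be $X^-$ with each $V_i$ contracted to a guest and with the $k$ added points designated as tokens. It is a filling of $F$ of level $h$, since each $V_i$ is plain. The set $X^+$ is a filling counted by $D_{h,k}$.

Conversely, choose such a $\rho$, choose $m$ sum indecomposable members of $\Av(31524)$, and choose a filling counted by $D_{h,k}$. In the latter, the cells $h+1,\dots,h+k$ are filled downward by Lemma~\ref{lem:basic}(c). So Lemmas~\ref{lem:inflate} and~\ref{lem:cut} assemble these pieces into a legal set. It is a filling of $F^+$, because conditions (ii) and (iii) after $\tau$ are the same in $F^+$ as in $F_{h,k+1}$. Its first $m$ components are plain and the next one is not. In this case, then, $u^my^hz^k$ is replaced by $I^mD_{h,k}$.

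\medskip
The two cases give the two terms of~\eqref{eq:Omega}. The fillings of $F^+$ with empty top cell are just the fillings of $F$.
\end{proof}

\begin{remark}\label{rem:fibre}
Let $\rho$ have weight $W$ and at least one guest. Consider the fillings with base $\rho$ in which $V_1$ is a single entry and the top cell contains some further point. The same two cases, applied to the remaining guests, show that these fillings have weight $x\,\Omega(W/u)$.
\end{remark}

\section{The frames $F_{h,0}$ and $F_{h,1}$}\label{sec:first}

Suppose that the first point $p$ of a set is lower, and that no line below $p$ covers any cell. Then $p$ can take part in a violation only as $c$, or as $a$ with $c$ a line. So legality is unchanged by the following operation. Replace $p$ by a line that covers nothing, and let each higher line cover, in addition, all cells between $p$ and itself.

We first apply this to $F_{h,0}$. Nothing is pending at the start, so a nonempty filling begins with an entry. If this entry lies in cell $i\geq1$, the new frame is $F_{i,h-i+1}$. If it lies in cell $0$, then the part of cell $0$ above it stays empty, and the new frame is $F_{0,h}$. In both cases the remaining points form an arbitrary filling of the new frame. Proposition~\ref{prop:plus} now gives
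\begin{align}
S_h&=y^h+v\,(1+\Omega)^hS_0+x\sum_{i=1}^h(1+\Omega)^{h-i+1}S_i,\label{eq:S}\\
G_h&=\Omega S_h.\label{eq:G}
\end{align}

To treat $D_{h,0}$ we need one more operator, again linear over series in $x$ and $v$. Put $L_h(u^my^iz^k)=u^my^iz^k$ for $i\le h$, and
\begin{equation}\label{eq:L}
L_h(u^my^{h+1}z^k)=u^my^hz^k(1+z)+[k=0]\,u^{m+1}G_h,
\end{equation}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\begin{lemma}
For all $h\ge0$,
\begin{equation}\label{eq:D0}
D_{h,0}=y^hz+u\,G_h+x\,L_h(S_{h+1}+G_{h+1}).
\end{equation}
\end{lemma}

\begin{proof}
The series $D_{h,0}$ counts the full fillings of $F_{h,1}$ whose first point lies above $\ell_h$. If this point is a token, it is the only point, and the weight is $y^hz$. An initial guest takes part in no violation, so the full fillings that begin with a guest have weight $uG_h$. If the first point is an entry, we replace it by a line. What remains is an arbitrary filling $X$ of the frame $F'$ obtained from $F_{h+1,1}$ by letting the top line cover cell $h+1$ as well.

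It remains to count these fillings $X$. Since guests increase, legality in $F'$ and in $F_{h+1,1}$ is the same. The thresholds of the two frames agree once there is an entry below $\ell_h$. Until then, the threshold of $F'$ is $\ell_h$.

\case{1} At each guest some point is pending with respect to $F_{h+1,1}$.

\smallskip
If $X$ has an entry below $\ell_h$, it is simply a filling of $F_{h+1,1}$ of level at most $h$. Otherwise it is a filling of $F_{h+1,1}$ of level $h+1$, possibly followed by one more token, placed in cell $h+1$ below all other points. Such a token creates no violation. This accounts for every term of $L_h$ except the last term of~\eqref{eq:L}.

\case{2} At some guest no point is pending with respect to $F_{h+1,1}$.

\smallskip
Apply Lemma~\ref{lem:cut} in $F_{h+1,1}$ just before the first such guest. There is no open gap. Some point is pending with respect to $F'$, so the thresholds differ and the level is $h+1$. Thus $X^-$ is an arbitrary filling of $F_{h+1,1}$ of level $h+1$ without tokens. The set $X^+$ is an arbitrary full filling of $F_{h,1}$ that begins with a guest. This gives the last term of~\eqref{eq:L}.

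\medskip
As the fillings of $F_{h+1,1}$ have weight $S_{h+1}+G_{h+1}$, the lemma follows.
\end{proof}

\section{The frames $F_{h,k}$}\label{sec:chain}

We still need $D_{h,k}$ for $k\ge1$. Let $uC_{h,k}$ be the weight of the full fillings of $F_{h,k}$ that begin with a nonempty sequence of entries in the cells $0,\dots,h$, followed immediately by a guest. Every filling of $F_{h,0}$ that has a guest is of this form, so
\begin{equation}\label{eq:C0}
C_{h,0}=\bigl(S_h-S_h|_{u=0}\bigr)/u .
\end{equation}

\subsection{The groups}

Let $\beta_{h,i,t}$ be the coefficient of $u^0y^iz^t$ in $S_h-y^h$. It is a series in $x$ and $v$ without constant term. For a family of series $\Phi=(\Phi_{h,k})$, define the family $\B\Phi$ by
\begin{equation}\label{eq:B}
(\B\Phi)_{h,k}=\sum_{\substack{0\le i\le h,\ t\ge0\\ k+t\ge1}}\beta_{h,i,t}\,\Phi_{i,k+t}.
\end{equation}
We write $C$, $\Omega C$ and $E$ for the families $(C_{h,k})$, $(\Omega C_{h,k})$ and $(y^hz^k)$.

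\begin{lemma}\label{lem:groups}
Let $j\ge1$. Consider the full fillings of $F_{h,k}$ that begin with $j$ marked nonempty sequences $H_1,\dots,H_j$ of entries in the cells $0,\dots,h$, each lying entirely above the next. If $k=0$, require also that some point be pending just after $H_1$.
\begin{enumerate}
\item[(a)] Those in which $H_j$ is followed immediately by a guest have weight $u(\B^{j-1}C)_{h,k}$.
\item[(b)] Those in which $H_j$ is followed only by tokens have weight $(\B^jE)_{h,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) for $j=1$ is the definition of $C_{h,k}$. In all other cases, consider the time just after $H_1$. The open gaps are filled downward. In (a) this is Lemma~\ref{lem:basic}(c), applied to a point of $H_2$ and the first guest. In (b) it holds because the pending points are tokens. Let the level be $i$, and suppose that $t$ of the open gaps lie below $\ell_h$. Then there are $k+t\ge1$ open gaps in all.

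Apply Lemma~\ref{lem:cut}. The added points of $X^-$ decrease, so they can take part in a violation only as $d$, with $e\in H_1$. The $k$ added points above $\ell_h$ are therefore irrelevant, and the choices for $X^-$ have weight $\beta_{h,i,t}$.

The set $X^+$ is a full filling of $F_{i,k+t}$ of the same kind, with $j-1$ marked sequences. When $j=1$ in (b), it consists of tokens only and has weight $E_{i,k+t}$. Conversely, in any such filling the cells $i+1,\dots,i+k+t$ are filled downward, by Lemma~\ref{lem:basic}(c) or by (iii). So any $X^-$ may be combined with any $X^+$, and we conclude by induction on $j$.
\end{proof}

\subsection{The functional equations}

\begin{lemma}
For $k\ge1$,
\begin{equation}\label{eq:D}
\begin{split}
D_{h,k}={}&\sum_{j\ge1}\Bigl(K_j(u,0)\,(\B^{j-1}C)_{h,k}+K_j(0,0)\,(\B^{j-1}\Omega C)_{h,k}\Bigr)\\
&+\sum_{j\ge0}\bigl(K_j(u,z)-K_j(u,0)\bigr)(\B^jE)_{h,k}.
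\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix a filling $X$ counted by $D_{h,k}$, and view it as a set in $F_{h,k}$. Let $V$ be its first component, with groups $H_1,\dots,H_j$. The first point of $X$ belongs to $V$. By Lemma~\ref{lem:basic}(a), all points in the cells $h+1,\dots,h+k$ come after $V$. So the groups lie in the cells $0,\dots,h$. Cell $h+1$ is nonempty, so by Lemma~\ref{lem:basic}(b) each group lies entirely above the next.

Thus Lemma~\ref{lem:contract} applies, and $\widehat V$ and $X'$ may be chosen independently. Placing the representatives of the groups in cell $0$, we see that $\widehat V$ is an arbitrary filling counted by $K_j$. The only restrictions are that $V$ is broken, and that a guest in $V$ forces all later upper points to be guests.

\case{1} $V$ contains no token, and the top cell has no point outside $V$.

\smallskip
Here $j\ge1$. Regard the surviving point of $V$ as a guest. Then $X'$ is a filling of the kind counted in Lemma~\ref{lem:groups}(a). The contribution is $K_j(u,0)(\B^{j-1}C)_{h,k}$.

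\case{2} $V$ contains no token, and the top cell has a point outside $V$.

\smallskip
Again $j\ge1$, and now $V$ contains no guest. The surviving point of $V$ is an entry, and it forms a plain first component of $X'$. So $X'$ is a filling of $F_{h,k}^+$ as in Remark~\ref{rem:fibre}, whose base is any filling counted in Lemma~\ref{lem:groups}(a). The coefficients $\beta_{h,i,t}$ involve only $x$ and $v$, so $\Omega$ commutes with $\B$. The contribution is $K_j(0,0)(\B^{j-1}\Omega C)_{h,k}$.

\case{3} $V$ contains a token.

\smallskip
Then $V$ contains all upper points and is followed only by tokens. Its surviving point is a token above all entries of $X'$, so it takes part in no violation and may be deleted. If $j\geq1$, what is left is counted in Lemma~\ref{lem:groups}(b). If $j=0$, it is one token in each of the $k$ cells. This gives the second line of~\eqref{eq:D}.
\end{proof}

A similar decomposition closes the system.

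\begin{lemma}
For $k\ge1$,
\begin{equation}\label{eq:C}
\begin{split}
C_{h,k}={}&[k=1]\sum_{i=0}^h\beta_{h,i,0}\,G_i+\sum_{j\ge0}Q_j(u,0)\,(\B^jC)_{h,k-1}\\
&+\sum_{j\ge0}\bigl(Q_j(u,z)-Q_j(u,0)\bigr)(\B^{j+1}E)_{h,k-1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix a filling $X$ counted by $uC_{h,k}$. Let $H_0$ be its initial sequence of entries and let $\gamma$ be its first guest. Except where stated, we view $X$ as a set in $F_{h,k-1}$.

\case{1} No point is pending at $\gamma$.

\smallskip
Since $X$ is full, $k=1$. Apply Lemma~\ref{lem:cut} in the frame $F_{h,1}$, just after $\gamma$. The only open gap is the top cell. The set $X^-$ is legal exactly when $H_0$ is. If the level is $i$, then $X^+$ is an arbitrary full filling of $F_{i,1}$. This gives the first term of~\eqref{eq:C}.

\case{2} Some point $p$ is pending at $\gamma$.

\smallskip
Let $V$ consist of the upper points from $\gamma$ up to the last point $d$ in cell $h+k$. All later upper points are guests, so $V$ is an initial segment in height as well as in time. Its groups are $H_0,H_1,\dots,H_j$ for some $j\ge0$.

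Since $\gamma>d$, Lemma~\ref{lem:basic}(a) shows that all points pending just before $\gamma$ come after $V$. Hence $H_1,\dots,H_j$ lie below the threshold at that time, and in particular below $H_0$. By Lemma~\ref{lem:basic}(b), applied with $p$, each of them lies entirely above the next. So Lemma~\ref{lem:contract} applies.

The first two points of $\widehat V$ are the representative of $H_0$ and the guest $\gamma$. Neither can belong to an occurrence of $31524$ in $\widehat V$, since the representatives decrease and the guests increase. The rest of $\widehat V$ is an arbitrary filling counted by $Q_j$.

If $V$ has no token, regard $d$ as a guest in place of $\gamma$. Then $X'$ is a filling of $F_{h,k-1}$ counted in Lemma~\ref{lem:groups}(a), with $j+1$ marked sequences. If $V$ has a token, delete $d$ as in the previous proof and use Lemma~\ref{lem:groups}(b). When $k=1$, the extra requirement in Lemma~\ref{lem:groups} is precisely the existence of $p$. This gives the other two terms of~\eqref{eq:C}.
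\end{proof}

\section{The class $\Av(31524)$}\label{sec:enum}

We now have equations~\eqref{eq:S}, \eqref{eq:G}, \eqref{eq:D0}, \eqref{eq:C0}, \eqref{eq:D} and~\eqref{eq:C} for the series $S_h$, $G_h$, $C_{h,k}$ and $D_{h,k}$. Their ingredients are expressed in terms of the same series by~\eqref{eq:QK}, \eqref{eq:Omega}, \eqref{eq:L} and~\eqref{eq:B}. It remains to show that this system can be iterated efficiently.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with some bounds on the lowest degree of a series, which we call its \emph{order}. By definition, $C_{h,k}$ has order at least $k$ and $D_{h,k}$ has order at least $k+1$. Each $Q_j$ and $K_j$ has order at least $1$, and $K_j$ has order at least $2$ when $j\ge1$. It follows that neither $\Omega$ nor $L_h$ lowers degrees.

Let $\Phi$ be one of $C$, $\Omega C$ and $E$. Then $(\B^j\Phi)_{h,k}$ has order at least $j+k$. To know it through degree $s$, we need only $\Phi$ and the $S_i$ through degree $s$. Indeed, a term of $\beta_{h,i,t}$ of degree $q$ comes from a term of $S_h$ of degree $q+t$, and it multiplies a series of order at least $t$.

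Stage $s=0,1,\dots,n$ of the algorithm computes $S_h$, $G_h$ and $D_{h,k}$ through degree $s$, and $C_{h,k}$ through degree $s-1$, for all $h\le n+1-s$ and $k\le s$. It proceeds in the following order.
\begin{enumerate}
\item Compute $S_h$ from~\eqref{eq:S}. Because of the factors $x$ and $v$, this uses only the previous stage.
\item Compute $D_{h,0}$ from~\eqref{eq:D0}, which also uses only the previous stage. This is the one place where the index $h+1$ is needed.
\item Since $S_0=1/(1-v)$, we have $G_0=D_{0,0}/(1-v)$. Substituting $v=w/(1+w)$ in~\eqref{eq:QK} gives $Q_j$ and $K_j$ through degree $s-j$. By the bounds above, no more is required in the remaining steps.
\item Compute $C_{h,k}$ from~\eqref{eq:C0} and~\eqref{eq:C}. On the right of~\eqref{eq:C}, the series $C$ and $G$ are needed only through degree $s-2$.
\item Compute $D_{h,k}$ for $k\ge1$ from~\eqref{eq:D}. Here $C$ and $\Omega C$ are needed only through degree $s-2$.
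\item Compute $G_h$ from~\eqref{eq:G}.
\end{enumerate}
By~\eqref{eq:target}, the number of permutations in $\Av_n(31524)$ with at least $h$ leading maxima can be read from $S_{h+1}$ at stage $n-h$. The case $h=0$ gives $|\Av_n(31524)|$.

We now bound the cost. A truncated series has $O(n^5)$ coefficients. Multiplying it by a truncated series in at most three variables takes $O(n^8)$ operations, and we call this a \emph{product}. One application of $\Omega$ or $L_h$ takes $O(n^2)$ products, and a stage makes $O(n^2)$ such applications. Applying $\B$ to a whole family takes $O(n^4)$ products, and a stage does this $O(n)$ times. The sums over $j$ in~\eqref{eq:D} and~\eqref{eq:C} take $O(n^3)$ further products, and step~3 is cheaper still. So a stage costs $O(n^{13})$ operations, and the total is $O(n^{14})$.

Finally, we divide only by $u$, which is a shift of coefficients, and by series with constant term $1$. The whole computation may therefore be carried out modulo $n!+1$, on integers of $O(n\log n)$ bits.
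\end{proof}

\begin{remark}
At $v=0$, the first stages give
\[
S_1=y\bigl(1+x+(2x^2+xz)+(6x^3+4x^2z+x^2u+xuz)+\cdots\bigr),
\]
which agrees with a direct listing of the fillings of $F_{1,0}$ with at most three points.
\end{remark}

\end{document}
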